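\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\GC}{GC}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{R}P}

\title{Stable sections of joins and geodesic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a closed smooth manifold $M$ whose geodesic complexity is greater than its topological complexity for every Riemannian metric. We first bound the geodesic complexity from below by a sectional category over the space of pairs of distinct points, which does not depend on the metric. We then bound the topological complexity from above by means of stable sections of iterated joins. The manifold $M$ is the product of an $\RP^7$--bundle over $S^{19}$ and a torus of dimension at most $37$.
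\end{abstract}

\maketitle

\section{Introduction}

The \emph{topological complexity} $\TC(X)$ of a space $X$ is the smallest $k$ for which $X\times X$ is a union of $k+1$ open sets carrying continuous sections of the fibration $ev_X\colon X^I\to X\times X$, $\omega\mapsto(\omega(0),\omega(1))$. M~Farber \cite{F1,F2} introduced this number to count the continuous rules needed to plan a motion in $X$. The paths in such a plan may be arbitrarily long, and D~Recio-Mitter \cite{RM} has defined a variant in which only shortest paths are allowed. The \emph{geodesic complexity} $\GC(M,g)$ of a closed connected Riemannian manifold is the smallest $k$ for which $M\times M$ is a disjoint union of $k+1$ locally compact sets, each carrying a continuous section of $ev_M$ whose values are minimal geodesics of constant speed. It is infinite if there is no such $k$. One always has $\TC(M)\le\GC(M,g)$.

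The two numbers agree for the standard metrics on spheres, real projective spaces and tori, and for the flat Klein bottle \cite{RM}. Further computations and estimates, based on the structure of the cut locus, are due to Davis and Recio-Mitter \cite{DRM} and to Mescher and Stegemeyer \cite{MS1,MS2}. Recio-Mitter also showed that the difference can be arbitrarily large. His examples are suitably chosen metrics on spheres, so the difference disappears when the metric is changed. In a related direction, B{\l}aszczyk and Carrasquel-Vera \cite{BC} proved that one additional rule is enough if the paths are only required to be shortest almost everywhere.

These results leave open whether every closed manifold has \emph{some} Riemannian metric with $\GC(M,g)=\TC(M)$. We answer this question in the negative. We construct an $\RP^7$--bundle $N$ over $S^{19}$ and prove that there is an integer $j$ with $0\le j\le 37$ such that
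\[
\TC(N\times T^j)=8+j\qquad\text{and}\qquad \GC(N\times T^j,g)\ge 9+j
\]
for every Riemannian metric $g$ on $N\times T^j$ (cf.\ Theorem~\ref{main}). Here $T^j$ is the $j$--torus. The integer $j$ is the least one for which the first equality holds; we do not determine its value.

Section~2 contains the lower bound. Let $\tau(M)$ be the sectional category of the part of $ev_M$ lying over the complement of the diagonal. We prove that $\GC(M,g)\ge\tau(M)+1$ for all $g$ (cf.\ Theorem~\ref{lower}). It is therefore enough to find a manifold for which removing the diagonal does not lower the sectional category. For Lusternik--Schnirelmann category, the corresponding phenomenon of a closed manifold with $\cat(M\setminus\{\ast\})=\cat M$ was discovered by N~Iwase \cite{Iw}.

The main difficulty is the upper bound for $\TC$. In section~3 we replace sections of an iterated join by stable sections. This is the stable homotopy counterpart of the module retractions of Fern\'andez Su\'arez, Ghienne, Kahl and Vandembroucq \cite{FGKV}, and it is closely related to the $Q$--category of Scheerer, Stanley and Tanr\'e \cite{SST} and to its version for $\TC$ \cite{FV}. Stable sections can be pushed forward along degree one maps of framed manifolds, and they yield true sections after multiplication by a large torus (cf.\ Theorem~\ref{torus}). For category, arguments of this kind are due to Y~Rudyak \cite{Ru}. In section~4 we obtain the degree one map we need from the stable splitting of the free loop space of a suspension.

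The manifold $N$ is defined in section~5. It is twisted by an element of order two in $\pi_{18}(S^7)$ which is a suspension and is stably trivial. Since the element is not zero, $\tau(N)\ge 8$. Since it is a stably trivial suspension, $\TC(N\times T^{37})=45$, as for the trivial bundle. The theorem follows by comparing these two facts.

\section{Geodesic complexity and the configuration space}

We work with compactly generated Hausdorff spaces, and manifolds are smooth. For a fibration $p\colon E\to B$ we write $\secat p\le k$ if $B$ is a union of $k+1$ open sets over which $p$ has sections. Thus $\TC(X)=\secat ev_X$. Sectional category does not increase under pullback, and $\secat p\le\secat p'$ whenever there is a map from $p'$ to $p$ over $B$.

\begin{defin}
Let $M$ be a closed connected manifold of positive dimension and let $F(M)=\{(x,y)\in M\times M\mid x\ne y\}$. We denote by $\tau(M)$ the sectional category of the restriction of $ev_M$ over $F(M)$.
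\end{defin}

\begin{theor}\label{lower}
For every Riemannian metric $g$ on $M$ we have $\GC(M,g)\ge\tau(M)+1$.
\end{theor}

\begin{proof}
Let $UM$ be the unit tangent bundle. For a unit vector $u\in T_xM$, let $c(u)$ be the largest $t$ such that the geodesic $s\mapsto\exp_x(su)$ is minimal on $[0,t]$. We use two standard facts \cite[Chapter~13]{dC}. First, $c\colon UM\to(0,\infty)$ is continuous. Second, a proper initial segment of a minimal geodesic is the only minimal geodesic between its end points. Consider the surjective map
\[
e\colon UM\times I\to M\times M,\qquad e(u,t)=\bigl(x,\exp_x(t\,c(u)\,u)\bigr),
\]
and the total cut locus $K=e(UM\times\{1\})$.

Suppose that $M\times M$ is the disjoint union of locally compact sets $E_0,\dots,E_k$ with continuous sections by minimal geodesics. Together these sections form a function $\sigma\colon M\times M\to M^I$. We show in three steps that $\tau(M)\le k-1$.

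\smallskip
\noindent\textbf{Step 1: A new partition.}
We count the closures which meet at a point, as in the definition of Farber's order of instability \cite{F2}. For $z\in M\times M$ set $J(z)=\{i\mid z\in\overline{E_i}\}$, and for $0\le l\le k$ let $S_l$ be the set of points $z$ for which $J(z)$ has $l+1$ elements. Every point $z$ has a neighbourhood $O$ such that $J(z')\subset J(z)$ for all $z'\in O$. Hence each union $S_l\cup\dots\cup S_k$ is closed. In particular, $S_0$ is open and all the $S_l$ are locally closed.

Let $z\in S_l\cap E_i$. Being locally compact, $E_i$ is open in its closure, so we may shrink $O$ until $O\cap\overline{E_i}\subset E_i$. For $z'\in O\cap S_l$ the inclusion $J(z')\subset J(z)$ is an equality. Thus $z'\in\overline{E_i}$, and therefore $z'\in E_i$. It follows that $\sigma$ is continuous on each $S_l$.

\smallskip
\noindent\textbf{Step 2: The set $S_0$ does not meet $K$.}
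Suppose that $(x,y)=e(u,1)$ lies in $S_0$. For $y'$ in the open set $O_x=\{y'\in M\mid (x,y')\in S_0\}$, let $v(y')\in T_xM$ be the initial velocity of $\sigma(x,y')$. For a fixed small $t>0$ we have $v(y')=t^{-1}\exp_x^{-1}(\sigma(x,y')(t))$, where $\exp_x$ is inverted near $0$. So $v$ is continuous. It is injective because $\exp_x v(y')=y'$. By invariance of domain, $v(O_x)$ is open in $T_xM$ and hence contains $(1+\varepsilon)v(y)$ for some $\varepsilon>0$. Therefore $\sigma(x,y)$ is a proper initial segment of a minimal geodesic. By uniqueness, $v(y)=c(u)u$. The geodesic in the direction $u$ is then minimal up to the length $(1+\varepsilon)c(u)$, which contradicts the definition of $c(u)$.

We conclude that $K\subset S_1\cup\dots\cup S_k$. In particular, $k\ge1$.

\smallskip
\noindent\textbf{Step 3: An open cover of $F(M)$.}
Let $1\le l\le k$ and choose an open set $P\subset M\times M$ in which $S_l$ is closed. The paths $\sigma(z)$, $z\in S_l$, together with the two projections $P\to M$, define a continuous map
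\[
S_l\times I\;\cup\;P\times\{0,1\}\to M
\]
on a closed subset of $P\times I$. Since $M$ is an ANR, this map extends to a neighbourhood. As $I$ is compact, the neighbourhood contains $U_l\times I$ for some open set $U_l\supset S_l$. Hence $ev_M$ has a section over $U_l$. By Step~2, the sets $U_1,\dots,U_k$ cover $K$.

The map $e$ is closed and $e^{-1}(F(M))=UM\times(0,1]$, so $e$ restricts to a quotient map $UM\times(0,1]\to F(M)$. By the uniqueness statement above, two distinct points of $UM\times(0,1]$ can have the same image only if both lie in $UM\times\{1\}$. The formula
\[
H_s(e(u,t))=e\bigl(u,(1-s)t+s\bigr)
\]
therefore defines a homotopy from the identity of $F(M)$ to a map $H_1$ with values in $K$. The $k$ open sets $H_1^{-1}(U_l)$ cover $F(M)$. Over each of them $ev_M$ has a homotopy section, and hence a section.
\end{proof}

In order to apply the theorem to products with tori, we use the following observation.

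\begin{prop}\label{circle}
For every closed connected manifold $L$ we have $\tau(L\times S^1)\ge\TC(L)$.
\end{prop}

\begin{proof}
Pull back $ev_{L\times S^1}$ along the map $L\times L\to F(L\times S^1)$ given by $(x,y)\mapsto((x,1),(y,-1))$. Projecting paths to $L$ defines a map over $L\times L$ from this pullback to $ev_L$.
\end{proof}

\section{Stable sections of joins}

The aim of this section is an upper bound for the topological complexity of the product of a manifold and a large torus. For a fibration $p\colon E\to B$, we write $j^kp\colon\ast^k_BE\to B$ for the fibrewise join of $k+1$ copies of $p$. In particular, $\ast^1_BE$ is the double mapping cylinder of the two projections $E\times_BE\to E$. We need two results of Schwarz \cite{Sch}, both for metrizable base spaces:
\begin{itemize}
\item[(a)] $\secat p\le k$ if and only if $j^kp$ has a section (see also \cite[Theorem~2.2]{FGKV});
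\item[(b)] $\secat(p\times p')\le\secat p+\secat p'$.
\end{itemize}

By a \emph{bundle} we mean a locally trivial fibre bundle whose fibre has the homotopy type of a CW complex. Joins, suspensions and mapping spaces can be formed fibrewise for bundles, and these constructions commute with pullback. For a connected manifold $N$, the map $ev_N$ is a bundle. Indeed, for $(x,y)$ near $(x_0,y_0)$ choose isotopies $\varphi_{x,t}$ and $\psi_{y,t}$ which start at the identity, depend continuously on $x$ and $y$, and satisfy $\varphi_{x,1}(x_0)=x$ and $\psi_{y,1}(y_0)=y$. A local trivialization is obtained by sending a path $\omega$ from $x_0$ to $y_0$ to the path $t\mapsto\varphi_{x,1-t}\psi_{y,t}(\omega(t))$.

\begin{defin}
A \emph{stable section} of a bundle $p\colon E\to Y$ is a continuous family of pointed maps
\[
t_y\colon S^d\to S^d\wedge(E_y)_+,\qquad y\in Y,
\]
for some $d\ge1$, such that the composite of each $t_y$ with the projection $pr\colon S^d\wedge(E_y)_+\to S^d$ has degree one.
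\end{defin}

By suspending, one can make $d$ as large as one wishes. The next proposition is a form of a well-known consequence of the Freudenthal theorem (compare Klein and Williams \cite{KW}). We prove the version that we need.

\begin{prop}\label{range}
Let $p\colon E\to Y$ be a bundle with $r$--connected fibre, $r\ge1$, over a finite complex of dimension at most $2r+1$. If $p$ has a stable section then it has a section.
\end{prop}

\begin{proof}
Let $t$ be a stable section with $d\ge r+2$. For a space $F$, let $R(F)$ be the homotopy fibre of
\[
\Omega^d pr\colon\Omega^d(S^d\wedge F_+)\to\Omega^dS^d
\]
over the identity of $S^d$. There is a natural map $\eta\colon F\to R(F)$, which sends $x$ to the map $v\mapsto v\wedge x$ together with the constant path.

We claim that $\eta$ is $(2r+1)$--connected if $F$ is an $r$--connected CW complex. Choose a base point of $F$. The projection and the collapse map define a map
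\[
S^d\wedge F_+\to S^d\times\Sigma^dF
\]
of simply connected spaces. By the K\"unneth theorem it is a homology isomorphism in degrees at most $2d+r$, so it is $(2d+r)$--connected. Looping $d$ times and taking homotopy fibres over $\Omega^dS^d$, we obtain a $(d+r)$--connected map $R(F)\to\Omega^d\Sigma^dF$. Its composite with $\eta$ is the canonical map $F\to\Omega^d\Sigma^dF$, which is $(2r+1)$--connected by the Freudenthal theorem. Since $d+r\ge2r+2$, the claim follows.

Applying $R$ fibrewise, we get a bundle $R_Y(E)\to Y$ and a $(2r+1)$--connected map $E\to R_Y(E)$ over $Y$. The degree one component $\Omega^d_1S^d$ is a connected monoid under composition, so $[Y,\Omega^d_1S^d]$ is a group. Hence there is a map $u\colon Y\to\Omega^d_1S^d$ such that $y\mapsto pr\circ t_y\circ u_y$ is homotopic to the constant map at the identity. The family $t_y\circ u_y$ and such a homotopy form a section of $R_Y(E)$. As $\dim Y\le2r+1$, this section lifts up to homotopy to $E$. So $p$ has a homotopy section, and hence a section.
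\end{proof}

By a \emph{framed} manifold we mean a manifold with a stable trivialization of its tangent bundle. Such a manifold is oriented.

\begin{prop}\label{transfer}
Let $f\colon Z\to S$ be a map of degree one between closed framed manifolds of the same dimension, with $S$ connected. Let $\rho\colon Y\to S$ and $p\colon E\to Y$ be bundles, with $Y$ a closed manifold. If the pullback of $p$ to $Z\times_SY$ has a section then $p$ has a stable section.
\end{prop}

\begin{proof}
Since $\rho$ and $p$ are fibrations, the hypothesis depends only on the homotopy class of $f$, and we may take $f$ to be smooth. Lift $f$ to an embedding $Z\subset S\times\R^d$ with $d>\dim Z$. The normal bundle is stably trivial of rank $d$, hence trivial. Let $D\cong Z\times D^d$ be a closed tubular neighbourhood. Projecting $D$ to $D^d/\partial D^d$ and collapsing its complement, we obtain a map
\[
\theta\colon S\times S^d\to S^d
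\]
which is pointed on each slice $\{s\}\times S^d$. If $s$ is a regular value of $f$, then the centre of $D^d$ is a regular value of $\theta(s,-)$, and its preimage is a copy of $f^{-1}(s)$. We choose the trivialization of the normal bundle on each component of $Z$ in such a way that the local signs are those of $f$. Then $\theta(s,-)$ has degree one. As $S$ is connected, this holds for all $s$.

Let $D'=\{(y,v)\in Y\times\R^d\mid(\rho(y),v)\in D\}$. This is the pullback of $\rho$ to $D$, so the inclusion $Z\times_SY\subset D'$ is a homotopy equivalence. By the hypothesis and the homotopy lifting property, the projection $D'\to Y$ lifts to a map $\lambda\colon D'\to E$. Set
\[
t_y(v)=\theta(\rho(y),v)\wedge\lambda(y,v)\qquad\text{for }(y,v)\in D',
\]
and let $t_y(v)$ be the base point whenever $\theta(\rho(y),v)$ is the base point. The two prescriptions are continuous on closed sets which cover $Y\times S^d$, and they agree on the intersection. Since $pr\circ t_y=\theta(\rho(y),-)$, the family $t$ is a stable section.
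\end{proof}

\begin{theor}\label{torus}
Let $N$ be a closed connected $n$--manifold, let $N\times N\to S$ be a bundle, and let $f\colon Z\to S$ be as in Proposition~\ref{transfer}. Suppose that the pullback of $ev_N$ to $Z\times_S(N\times N)$ has sectional category at most $k$, where $k\ge2$. Then
\[
\TC(N\times T^m)\le k+m
\]
for all $m\ge0$ with $m\ge2n-2k+1$.
\end{theor}

\begin{proof}
Let $\pi\colon\R^m\to T^m$ be the universal covering. By (b), $\secat\pi\le m$. Set $Y=N\times N\times T^m$ and consider the bundle
\[
p=ev_N\times\pi\colon N^I\times\R^m\to Y.
\]
By (b), the pullback of $p$ to $Z\times_SY$ has sectional category at most $k+m$. By (a), the pullback of $j^{k+m}p$ has a section. Hence, by Proposition~\ref{transfer}, $j^{k+m}p$ has a stable section.

The fibre of $j^{k+m}p$ is a join of $k+m+1$ non-empty spaces, so it is $r$--connected for $r=k+m-1$. The condition on $m$ says that $\dim Y=2n+m\le2r+1$. By Proposition~\ref{range} and (a), $\secat p\le k+m$.

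Finally, pull $p$ back along the map $(N\times T^m)^2\to Y$ which sends $((x,a),(y,b))$ to $(x,y,b-a)$. A point of the pullback over $((x,a),(y,b))$ consists of a path $\omega$ from $x$ to $y$ and a vector $w$ with $\pi(w)=b-a$. It determines the path $t\mapsto(\omega(t),a+\pi(tw))$ from $(x,a)$ to $(y,b)$. Thus $\TC(N\times T^m)\le\secat p$.
\end{proof}

\section{Odd spheres and free loop spaces}

An odd sphere has topological complexity one \cite{F1}. We now show that, after passing to a framed manifold of degree one, two rules for motion planning in the sphere can be lifted through the suspension of any stably split map.

Let $LC$ denote the free loop space of a space $C$. For a pointed space $X$ set
\[
D_nX=S^1_+\wedge_{\Z/n}X^{\wedge n},
\]
where $\Z/n$ rotates the circle and permutes the factors cyclically. We use the following theorem of R~Cohen and Carlsson--Cohen \cite{Co,CC} (see also \cite{Bo}): for connected pointed finite complexes $X$ there is a stable homotopy equivalence
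\begin{equation}\label{split}
\Sigma^\infty L\Sigma X\simeq\bigvee_{n\ge1}\Sigma^\infty D_nX,
\end{equation}
natural in $X$ up to homotopy. We write $h_*(A)=\pi^s_*(A_+)$ for the framed bordism groups of a space $A$.

For the rest of this section, let $q\ge3$ be odd and let $\kappa_0\colon X\to S^{q-1}$ be a pointed map from a connected finite complex such that some suspension of $\kappa_0$ has a right homotopy inverse. Set $C=\Sigma X$ and $\kappa=\Sigma\kappa_0\colon C\to S^q$.

\begin{lem}\label{loops}
The homomorphism $(L\kappa)_*\colon h_*(LC)\to h_*(LS^q)$ is surjective.
\end{lem}

\begin{proof}
Choose an even $d$ such that $\Sigma^d\kappa_0$ has a right homotopy inverse. A cyclic permutation of the factors of $(\R^d)^n$ preserves the orientation. Hence the vector bundle $S^1\times_{\Z/n}(\R^d)^n$ over the circle $S^1/(\Z/n)$ is trivial. A trivialization gives a homeomorphism
\[
D_n(\Sigma^dA)\cong\Sigma^{dn}D_nA
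\]
which is natural in the pointed space $A$. The functor $D_n$ preserves pointed homotopies, so $\Sigma^{dn}D_n\kappa_0$ has a right homotopy inverse. Thus every $D_n\kappa_0$ is surjective on stable homotopy groups. By \eqref{split}, the same is true of $L\kappa$. The assertion follows since $h_*(A)=\pi_*^s(A)\oplus\pi^s_*(S^0)$, naturally in the pointed space $A$.
\end{proof}

\begin{prop}\label{planner}
There are a closed framed $2q$--manifold $Z$ and a map $\beta\colon Z\to C\times C$ such that $(\kappa\times\kappa)\circ\beta\colon Z\to S^q\times S^q$ has degree one and $\secat(\beta^*ev_C)\le1$.
\end{prop}

\begin{proof}
For a space $A$, let $W(A)=\ast^1_{A\times A}A^I$ be the total space of $j^1ev_A$. A pair of paths with the same end points is the same thing as a free loop. So $W(A)$ is the double mapping cylinder of two maps $LA\to A^I$. Under the homotopy equivalence $A^I\to A$, $\omega\mapsto\omega(0)$, both maps become the evaluation $b\colon LA\to A$ at the base point of the circle. The constant loops form a section of $b$. Hence the Mayer--Vietoris sequence breaks up into natural short exact sequences
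\[
0\to h_i(A)\to h_i(W(A))\to\ker\bigl(b_*\colon h_{i-1}(LA)\to h_{i-1}(A)\bigr)\to0.
\]
The two outer terms are natural direct summands of $h_i(LA)$ and $h_{i-1}(LA)$, respectively. By Lemma~\ref{loops}, $\kappa$ induces surjections on both of them. It therefore induces a surjection $h_*(W(C))\to h_*(W(S^q))$.

Since $\TC(S^q)=1$, the map $W(S^q)\to S^q\times S^q$ has a section. With a framing of $S^q\times S^q$, this section represents an element of $h_{2q}(W(S^q))$. Let $\gamma\colon Z\to W(C)$ represent a preimage, and let $\beta$ be the composite of $\gamma$ with the projection to $C\times C$. Then $(\kappa\times\kappa)\circ\beta$ is bordant to the identity of $S^q\times S^q$, so it has degree one.

The double mapping cylinder $W(C)$ is the union of two open sets, each of which maps to $C^I$ over $C\times C$. Their preimages under $\gamma$ cover $Z$ and carry sections of $\beta^*ev_C$.
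\end{proof}

\section{A projective bundle over $S^{19}$}

We can now construct the manifold described in the introduction. We begin with the homotopy class by which it is twisted.

\begin{lem}\label{alpha}
There is an element $\alpha_0\in\pi_{17}(S^6)$ whose suspension $\alpha=\Sigma\alpha_0\in\pi_{18}(S^7)$ has order two and is stably trivial.
\end{lem}

\begin{proof}
By Toda \cite{To}, we have
\[
\pi_{18}(S^7)\cong\Z/504\oplus\Z/2,\qquad \pi_{11}^s\cong\Z/504,\qquad \pi_{18}(S^{13})\cong\pi_5^s=0.
\]
The $2$--primary components of the first two groups have orders $16$ and $8$. So the kernel of the stabilization map contains an element $\alpha$ of order two. James's sequence
\[
\pi_{17}(S^6)\xrightarrow{\ \Sigma\ }\pi_{18}(S^7)\xrightarrow{\ H\ }\pi_{18}(S^{13})
\]
is exact on $2$--primary components \cite{To}. Hence $\alpha$ is a suspension.
\end{proof}

Let $V$ be the real vector bundle of rank $8$ over $S^{19}$ obtained by pulling back the octonionic Hopf bundle along a smooth representative of $\Sigma\alpha\colon S^{19}\to S^8$. We define $N$ to be its projectivization:
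\[
N=P(V)=S(V)/\{\pm1\}.
\]
This is a closed connected manifold of dimension $26$ which fibres over $S^{19}$ with fibre $\RP^7$.

The first estimate uses the index of the antipodal involution of $S(V)$, in the sense of Conner and Floyd \cite{CF}.

\begin{prop}\label{tauN}
We have $\tau(N)\ge8$.
\end{prop}

\begin{proof}
The boundary homomorphism of the Hopf fibration $S^7\to S^{15}\to S^8$ sends a generator of $\pi_8(S^8)$ to the class of the identity of $S^7$. So the boundary homomorphism of $S^7\to S(V)\to S^{19}$ sends a generator of $\pi_{19}(S^{19})$ to $\alpha$. Hence the inclusion of a fibre maps $\alpha$ to zero in $\pi_{18}(S(V))$.

Fix a point $x_0\in N$ and let $\widetilde A\subset S(V)$ be the preimage of $A=N\setminus\{x_0\}$. Choose a fibre $i\colon S^7\to S(V)$ which is contained in $\widetilde A$. Removing two points from a $26$--manifold does not change $\pi_{18}$. Thus $i\circ\alpha$ is null-homotopic in $\widetilde A$ as well.

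Suppose that $\tau(N)\le7$. Pulling back along $A\to F(N)$, $y\mapsto(x_0,y)$, we obtain a cover of $A$ by eight open sets $A_0,\dots,A_7$ which are contractible in $N$. The double covering $\widetilde A\to A$ is trivial over each $A_l$. So there is a continuous odd function $\epsilon_l$ with values $\pm1$ on the preimage of $A_l$. If $(\mu_l)$ is a partition of unity subordinate to the cover, then $(\mu_0\epsilon_0,\dots,\mu_7\epsilon_7)$ is an odd map $\widetilde A\to\R^8\setminus\{0\}$. Normalizing it, we get an odd map $\phi\colon\widetilde A\to S^7$.

By Borsuk's theorem, the degree $\delta$ of $\phi\circ i$ is odd. Since $\alpha$ is a suspension and has order two,
\[
0=\phi\circ i\circ\alpha=\delta\alpha=\alpha .
\]
This is a contradiction.
\end{proof}

\begin{prop}\label{TCN}
For all $m\ge0$ we have $\TC(N\times T^m)\ge8+m$. Equality holds for $m\ge37$.
\end{prop}

\begin{proof}
Let $x\in H^1(N;\Z/2)$ be the class of the double covering $S(V)\to N$, and let $y\in H^{19}(N;\Z/2)$ be the pullback of the generator of the base. By the Leray--Hirsch theorem, $x^7y\ne0$. So the mod $2$ cup-length of $N\times T^m$ is at least $8+m$. This gives the lower bound, because cup-length bounds $\cat$ from below and $\cat\le\TC$ \cite{F1}.

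For the upper bound, let $X=S^6\cup_{\alpha_0}e^{18}$ and let $\kappa_0\colon X\to S^{18}$ be the collapse map. As $\alpha_0$ is stably trivial, some suspension of $\kappa_0$ has a right homotopy inverse. We may therefore apply Proposition~\ref{planner} with $q=19$. Let $\beta=(\beta_1,\beta_2)\colon Z\to C\times C$ be the resulting map, and set $S=S^{19}\times S^{19}$ and $f=(\kappa\times\kappa)\circ\beta$.

The cofibre sequence of $\alpha_0$ shows that $\alpha\circ\kappa_0$ is null-homotopic. Hence so is $\Sigma\alpha\circ\kappa$, and the vector bundle $\kappa^*V$ is trivial. We obtain a map $\Phi\colon C\times\RP^7\to N$ which identifies $C\times\RP^7$ with the pullback of $N\to S^{19}$ along $\kappa$. Consequently,
\[
Z\times_S(N\times N)\cong Z\times\RP^7\times\RP^7,
\]
and the projection to $N\times N$ becomes
\[
(z,l,l')\mapsto\bigl(\Phi(\beta_1(z),l),\,\Phi(\beta_2(z),l')\bigr).
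\]
A path $\omega$ in $C$ from $\beta_1(z)$ to $\beta_2(z)$ and a path $\omega'$ in $\RP^7$ from $l$ to $l'$ determine the path $t\mapsto\Phi(\omega(t),\omega'(t))$ between these two points of $N$. This defines a fibrewise map from $\beta^*ev_C\times ev_{\RP^7}$ to the pullback of $ev_N$.

By Farber, Tabachnikov and Yuzvinsky \cite{FTY}, $\TC(\RP^7)=7$ in our normalization. By the product inequality (b), the pullback of $ev_N$ to $Z\times_S(N\times N)$ thus has sectional category at most $1+7=8$. Theorem~\ref{torus} with $n=26$ and $k=8$ now gives $\TC(N\times T^m)\le8+m$ for $m\ge52-16+1=37$.
\end{proof}

We arrive at the main result.

\begin{theor}\label{main}
Let $j\ge0$ be the least integer such that $\TC(N\times T^j)=8+j$, and let $M=N\times T^j$. Then $j\le37$, and
\[
\GC(M,g)\ge\TC(M)+1
\]
for every Riemannian metric $g$ on $M$.
\end{theor}

\begin{proof}
By Proposition~\ref{TCN}, the integer $j$ exists and is at most $37$. We claim that $\tau(M)\ge8+j$. If $j=0$, this is Proposition~\ref{tauN}. If $j>0$, set $L=N\times T^{j-1}$. Proposition~\ref{TCN} gives $\TC(L)\ge7+j$, and equality is excluded by the minimality of $j$. By Proposition~\ref{circle},
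\[
\tau(M)=\tau(L\times S^1)\ge\TC(L)\ge8+j .
\]
In both cases Theorem~\ref{lower} gives $\GC(M,g)\ge9+j=\TC(M)+1$.
\end{proof}

\begin{rem}
Every closed connected manifold $M$ of positive dimension satisfies $\tau(M)\le\TC(M)$. The difference obtained above is therefore the largest that Theorem~\ref{lower} can detect. We do not know whether there is a closed manifold with $\GC(M,g)\ge\TC(M)+2$ for all Riemannian metrics $g$.
\end{rem}

\end{document}
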